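\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\TS}{{}^{(r_n)}\widetilde S_n}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}\medskip}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}\ }

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{The Central Limit Problem for Modulus Trimmed Sums without Symmetry}
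\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From $n$ i.i.d.\ summands, delete the $r_n$ of largest modulus, where $r_n\to\infty$ and $r_n/n\to0$. In 1987 Griffin and Pruitt determined when the remaining sum is asymptotically normal, provided the summands are symmetric. We obtain necessary and sufficient conditions for every distribution and every such sequence $r_n$, with explicit norming and centering. In the Feller class, with $r_n$ nondecreasing, the normal law is the only nondegenerate limit possible along the full sequence. Outside the Feller class, every probability law on the line is such a limit. For regularly varying tails the criterion becomes a condition on the average sign of the observations near the cut-off.
\end{abstract}

\section{Introduction}\label{s1}

A ``modulus trimmed'' sum is what remains of a sum of $n$ i.i.d.\ random variables once the $r$ terms of largest absolute value have been discarded. It is the obvious way to protect a sample sum from outliers whose signs are not known in advance. For fixed $r$ its limit theory is tied to that of the untrimmed sum; see Mori \cite{mori} and Kesten \cite{kesten}. In the intermediate case, where $r=r_n$ with
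\begin{equation}\label{inter}
r_n\to\infty\quad\text{and}\quad r_n/n\to0,
\end{equation}
one may hope for a normal limit even when the tails are very heavy. The central limit problem is to decide exactly when there is one.

When prescribed numbers of upper and lower order statistics are removed instead, the problem was solved by Cs\"org\H{o}, Haeusler and Mason \cite{CHM} and Griffin and Pruitt \cite{GP89}. For modulus trimming, Griffin and Pruitt \cite{GP87} solved it for {\it symmetric} summands, and Griffin and Qazi \cite{GQ} went on to characterise the limit laws in that case. Without symmetry, normality can fail even in the domain of attraction of a symmetric stable law \cite{GP87}. Within stable domains, Berkes, Horv\'ath and Schauer \cite{BHS} and Bazarova, Berkes and Horv\'ath \cite{BBH} showed that a random centering restores it. Berkes and Horv\'ath \cite{BH} showed that, with nonrandom centering, it depends delicately on the ratio of the two tails. They single out the lack of a criterion for nonsymmetric summands as the gap remaining in the asymptotic theory of trimming.

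This paper supplies the criterion, with no assumption of symmetry, continuity or tail regularity (Theorem \ref{main}). It also shows that the possible limits are as few as they could be in the Feller class (Theorem \ref{feller}), and completely arbitrary outside it (Theorem \ref{univ}).

Related questions arise in the work of Buchmann, Ipsen and Maller \cite{BIM} (hereafter, ``BIM''). They remove a fixed number of jumps from an entire path, obtain limit theorems by continuous mapping, and trace the discontinuities of signed modulus trimming to ties of opposite sign. We state our functional limits for their lookback trimmer, and the signs of ties matter here too. Under \eqref{inter}, however, ties cannot be argued away, because of order $\sqrt{r_n}$ observations might fall on either side of the cut-off. So we compute the effect of these ``near ties'', which is to give the trimmed path a random linear drift. Two further ingredients are older. Conditioning on the cut-off and exploiting convexity in the trimming level go back to \cite{GP87,GP89}, and the drift is the random centering of \cite{BHS,BH,BBH}.

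Section \ref{s2} describes the trimmed path and its limits; the proofs are in Section \ref{s4}. The main theorems are stated in Section \ref{s3} and proved in Section \ref{s5}. Section \ref{s6} applies them to regularly varying tails.

\section{Lookback Trimming of Partial Sum Paths}\label{s2}

Throughout, $X$ is a nondegenerate real random variable and $(r_n)$ is a sequence of integers satisfying \eqref{inter}. We write $Z$ for a standard normal variable, $\Phi$ and $\phi$ for its distribution function and density, and $W$ for a standard Brownian motion. The space $\DD=\DD[0,1]$ carries the $J_1$-topology.

\subsection{Signed Moduli and Ties}

For $0<u<1$ let
\[
q(u):=\inf\{x\ge0:\PP(|X|>x)\le u\},\qquad s(u):=\EE\big(\operatorname{sgn}X\,\big|\,|X|=q(u)\big).
\]
We realise i.i.d.\ copies of $X$ as $X_i=\varepsilon_iq(U_i)$. Here the pairs $(U_i,\varepsilon_i)$ are i.i.d., $U_i$ is uniform on $(0,1)$, and $\PP(\varepsilon_i=\pm1\,|\,U_i)=(1\pm s(U_i))/2$. Conversely, if $q$ is positive and strictly decreasing, every measurable $s:(0,1)\to[-1,1]$ specifies a distribution in this way.

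Let $\III_n$ be the set of indices of the $r_n$ smallest among $U_1,\dots,U_n$. The {\it lookback trimmed path} and the {\it modulus trimmed sum} are
\[
L_n(t):=\sum_{i\le nt,\ i\notin\III_n}X_i,\quad 0\le t\le1,\qquad\text{and}\qquad \TS:=L_n(1).
\]
If $|X|$ has no atoms, $L_n$ is the partial sum path after $r_n$ applications of the modulus record time trimmer of BIM. Otherwise our definition breaks ties at random. Given the $U_i$, the signs are independent and the law of each depends only on its own modulus. Hence any other rule for ties which ignores the signs, such as deleting the earliest or the latest, gives the same law for $\TS$.

Define
\[
m(u):=\int_u^1q(v)s(v)\,\rmd v,\qquad V(u):=\int_u^1q(v)^2\,\rmd v .
\]
When $|X|$ has no atoms these equal $\EE(X;|X|\le q(u))$ and $\EE(X^2;|X|\le q(u))$. Since $q$ is nonincreasing, $V$ is convex. Put $\kappa:={\rm Var}(X)/\EE X^2$ if $\EE X^2<\infty$, and $\kappa:=1$ otherwise.

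\subsection{The Cut-off Window (``Near Ties'')}

The cut-off fluctuates over the levels
\[
u_n(z):=(r_n+z\sqrt{r_n})/n,\quad z\in\R,\qquad u_n:=u_n(0)=r_n/n.
\]
Set
\[
\mu_n(z):=n\,m(u_n(z)),\qquad B_n(z):=\sqrt{\kappa nV(u_n(z))},\qquad B_n:=B_n(0),
\]
with $\mu_n(z)=B_n(z)=0$ if $u_n(z)\notin(0,1)$. For $z$ in a bounded set this last case does not arise once $n$ is large, and then
\begin{equation}\label{Mn}
M_n(z):=\mu_n(z)-\mu_n(0)=-\sqrt{r_n}\int_0^zq(u_n(y))\,s(u_n(y))\,\rmd y .
\end{equation}
Thus $M_n(z)$ is the expected signed contribution of the near ties lost or gained when the cut-off moves from $u_n$ to $u_n(z)$.

Given constants $\delta_n\in\R$ and $\gamma_n>0$, write
\[
\TTT_n(t):=\frac{L_n(t)-t\delta_n}{\gamma_n},\qquad T_n:=\frac{\TS-\delta_n}{\gamma_n},\qquad \xi_n(z):=\frac{\mu_n(z)-\delta_n}{\gamma_n}.
\]
Call a subsequence of $\NN$ {\it good} (for these constants) if, along it,
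\begin{equation}\label{good}
B_n(z)/\gamma_n\to b(z)<\infty\ \text{ for all }z\in\R,\qquad (Z,\xi_n(Z))\todr(Z,\xi),
\end{equation}
for some function $b$ and random variable $\xi$. Then $b^2$ is convex on $\R$, hence continuous, and by monotonicity the first convergence is locally uniform. Note that $\xi$ need not be a function of $Z$.

\begin{prop}\label{path}
{\rm (i)} Along a good subsequence,
\[
\TTT_n\todr\big(t\xi+b(Z)W_t\big)_{0\le t\le1}\quad\text{in }\DD,
\]
with $W$ independent of $(Z,\xi)$. In particular, $T_n\todr Y:=\xi+b(Z)W_1$.

{\rm (ii)} Every subsequence along which $(T_n)$ is tight contains a good subsequence.
\end{prop}

\subsection{Moving the Window (``Sliding'')}

Convergence along the full sequence carries extra information, because the windows belonging to neighbouring sample sizes overlap. Call a subsequence {\it sliding} if, for each $a>0$, there are integers $n'=n'(n,a)$ such that, as $n\to\infty$ along it,
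\begin{equation}\label{slide}
n'/n\to1\quad\text{and}\quad u_{n'}=u_n(-a+o(1)).
\end{equation}
We will sometimes assume that
\begin{equation}\label{reg}
\sqrt{r_n}\,\big(1-u_{\lfloor\lambda n\rfloor}/u_n\big)\to\infty\quad\text{for every }\lambda>1.
\end{equation}
This holds whenever $(r_n)$ is regularly varying with index in $[0,1)$, and also for $r_n=\lfloor n/\log n\rfloor$.

\begin{lemma}\label{exist}
If $(r_n)$ is nondecreasing, a sliding subsequence exists. If also \eqref{reg} holds, then $\NN$ itself is sliding.
\end{lemma}

\begin{prop}\label{rigid}
Suppose $T_n$ converges in distribution, along $\NN$, to a nondegenerate limit. Take a subsequence which is both good and sliding, let $Y=\xi+b(Z)W_1$, and assume
\begin{equation}\label{type}
0<\limsup_{\lambda\to\infty}\lambda^{-2}\log\EE e^{\lambda|Y|}<\infty.
\end{equation}
Then $Y-cZ$ is independent of $Z$ for some $c\in\R$.
\end{prop}

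\section{Limit Laws for Modulus Trimmed Sums}\label{s3}

Say that $\TS$ is {\it asymptotically normal} if $T_n\todr N(0,1)$ for some constants $\delta_n$, $\gamma_n$. Let $\mu_n^*$ be the nondecreasing rearrangement of $\mu_n$ with respect to Gaussian measure,
\[
\mu_n^*(z):=\inf\{y:\PP(\mu_n(Z)\le y)\ge\Phi(z)\},
\]
and put
\[
\ell_n:=\mu_n^*(1)-\mu_n^*(0),\qquad G_n:=\sqrt{B_n^2+\ell_n^2}.
\]
These are deterministic quantities, computed from the first two truncated moments of $X$.

\begin{theorem}\label{main}
Let $X$ be nondegenerate and let $(r_n)$ satisfy \eqref{inter}. Then $\TS$ is asymptotically normal if and only if, for every $z\in\R$,
\begin{align}
B_n(z)^2-B_n^2&=o(G_n^2),\tag{A}\\
\mu_n^*(z)-\mu_n^*(0)-z\ell_n&=o(G_n).\tag{B}
\end{align}
In that case $T_n\todr N(0,1)$ precisely when $\gamma_n\sim G_n$ and $\delta_n=\mu_n^*(0)+o(G_n)$. With such constants, along any subsequence on which $B_n/G_n\to\tau$,
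\[
\TTT_n\todr\big(\tau W_t+\sqrt{1-\tau^2}\;tZ\big)_{0\le t\le 1}\quad\text{in }\DD,
\]
where $W$ and $Z$ are independent.
\end{theorem}

\begin{remark}
For symmetric $X$ we have $m\equiv0$. Then (B) is void and (A) reads $V(u_n(z))/V(u_n)\to1$, which is the condition of \cite{GP87}. In general, (A) concerns the conditional variance and (B) the conditional mean, given the cut-off. One might expect fluctuations in these two to be able to compensate for each other, since many location-scale mixtures of normal laws with nonconstant scale are normal. The theorem shows that this never happens.
\end{remark}

Recall that $X$ belongs to the {\it Feller class} \cite{feller} if
\begin{equation}\label{FC}
\limsup_{x\to\infty}\frac{x^2\PP(|X|>x)}{\EE(X^2;|X|\le x)}<\infty .
\end{equation}
The class contains the domains of attraction of all stable laws. Within it, for the usual trimming sequences, no rearrangement is needed.

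\begin{theorem}\label{feller}
Assume \eqref{inter} and \eqref{FC}, and let $(r_n)$ be nondecreasing.

{\rm (i)} If $T_n$ converges in distribution along $\NN$, the limit is normal or degenerate.

{\rm (ii)} If \eqref{reg} holds, $\TS$ is asymptotically normal if and only if
\begin{equation}\label{lin}
M_n(z)-zM_n(1)=o(B_n)\quad\text{for every }z\in\R.
\end{equation}
One may then take $\delta_n=n\,m(r_n/n)$ and $\gamma_n^2=B_n^2+M_n(1)^2$.
\end{theorem}

Without \eqref{FC} there is no restriction at all on the limit. This is so even if the law of $|X|$, the trimming and the norming are fixed, and only the signs may be chosen.

\begin{theorem}\label{univ}
Let $r_n\sim n^\rho$ with $0<\rho<1$. There are constants $\gamma_n>0$ with the following property. For every probability measure $\nu$ on $\R$ there is an $X$ satisfying
\[
\PP(|X|>x)=(\log x)^{-4(1-\rho)/\rho},\quad x\ge e,
\]
for which $\TS/\gamma_n\todr\nu$ along $\NN$.
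\end{theorem}

\begin{remark}
In the proof of Theorem \ref{univ} the variable $\xi$ has law $\nu$ and is independent of $Z$. If $M_n(z)-zM_n(1)$ were $o(\gamma_n)$ for every $z$, then $\xi$ would be an affine function of $Z$. Taking $\nu=N(0,1)$, we see that the rearrangement in (B) cannot be dispensed with in general.
\end{remark}

\begin{example}{\bf [Monotonicity is needed in Theorem \ref{feller}.]}
Let $q(u)=1/u$, and $r_n=\lfloor n/k\rfloor$ for $k^4\le n<(k+1)^4$. Then $r_n\sim n^{3/4}$, and \eqref{reg} and \eqref{FC} hold. Take a $1$-Lipschitz function $f$ with $f(0)=0$. Put $s(u)=-f'(k^{5/2}(u-1/k))$ on the disjoint intervals $|u-1/k|\le1/(4k^2)$, $k\ge2$, and $s=0$ elsewhere. With $k=\lfloor n^{1/4}\rfloor$ we have, locally uniformly in $z$,
\[
k^{5/2}(u_n(z)-1/k)\to z,\qquad B_n(z)\sim k^{5/2},\qquad M_n(z)/B_n\to f(z).
\]
By Proposition \ref{path}, $(\TS-\mu_n(0))/B_n\todr f(Z)+W_1$ along $\NN$. For $f(z)=|z|$ this limit is not normal, so (i) fails.

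Next let $h:[0,1]\to[0,1]$ be continuous, equal to the identity off $[1/2,3/4]$, with slopes $3,-3,3$ on the successive thirds of that interval. It preserves Lebesgue measure. For $f=c\,\Phi^{-1}\circ h\circ\Phi$, with $c>0$ small, the limit is therefore normal although \eqref{lin} is false. So (ii) fails too. \halmos
\end{example}

\section{Proofs for Section \ref{s2}}\label{s4}

Write $r=r_n$, and define $Z_n$ by requiring $u_n(Z_n)$ to be the $r$th smallest of $U_1,\dots,U_n$. This order statistic has the Beta$(r,n-r+1)$ law. By Stirling's formula the density of $Z_n$ converges pointwise to $\phi$, so by Scheff\'e's lemma
\begin{equation}\label{TV}
Z_n\to Z\quad\text{in total variation}.
\end{equation}
The set $\III_n$ is independent of $Z_n$. Given $\III_n$ and $Z_n=z$, the retained variables $X_1',\dots,X_{n-r}'$, listed in order of index, are i.i.d.\ with the law of $X_1$ given $U_1>u_n(z)$. We always use this version of the conditional law.

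We will need Esseen's inequality (\cite{esseen}; see also \cite[Chapter III]{petrov}). There is an absolute constant $C_0$ such that, for i.i.d.\ $X_j'$ and $\lambda>0$,
\begin{equation}\label{ess}
\sup_x\PP\Big(x\le\sum_{j=1}^kX_j'\le x+\lambda\Big)\le C_0\lambda\Big(k\,\EE\min\big(\lambda^2,(X_1'-X_2')^2\big)\Big)^{-1/2}.
\end{equation}

\begin{lemma}\label{tight}
If $(T_n)$ is tight along a subsequence, then $B_n(z)=O(\gamma_n)$ along it, for every $z$.
\end{lemma}

\pf{Lemma \ref{tight}}
Fix $z$. Let $p=\PP(z-2\le Z\le z-1)$, and choose $K\ge1$ with $\PP(|T_n|>K)\le p/4$ along the subsequence. By \eqref{TV}, for large $n$ there is $y_n\in[z-2,z-1]$ with $\PP(|T_n|\le K\,|\,Z_n=y_n)\ge1/2$. Condition on $Z_n=y_n$ and apply \eqref{ess} with $\lambda=2K\gamma_n$ to get
\begin{equation}\label{e1}
(n-r)\,\EE\min\big(\lambda^2,(X_1'-X_2')^2\big)\le4C_0^2\lambda^2.
\end{equation}
Since $X$ is nondegenerate, it charges two bounded intervals $J_1,J_2$ at positive distance from each other. There is $c\in(0,1]$ with $\max_j{\rm dist}(x,J_j)\ge c|x|$ for all $x\in\R$. There is also $p_0>0$ with $\PP(X_2'\in J_j)\ge p_0$ for $j=1,2$ and large $n$. Conditioning on $X_1'$, we find that the expectation in \eqref{e1} is at least $p_0c^2\EE\min(\lambda^2,(X_1')^2)$. Hence, for a constant $C$ and large $n$,
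\[
n\int_{u_n(z-1)}^1\min(\gamma_n^2,q(v)^2)\,\rmd v\le C\gamma_n^2 .
\]
The range $u_n(z-1)\le v\le u_n(z)$ contributes at least $\sqrt r\min(\gamma_n^2,q(u_n(z))^2)$ to the left side. As $r\to\infty$, this forces $q(u_n(z))<\gamma_n$ eventually. The range $v>u_n(z)$ then gives $nV(u_n(z))\le C\gamma_n^2$.
\halmos

Now separate the drift from the path by writing
\begin{equation}\label{dec}
\TTT_n(t)=t\,\xi_n(Z_n)+R_n(t),\qquad R_n(t):=\frac{L_n(t)-t\mu_n(Z_n)}{\gamma_n}.
\end{equation}

\begin{lemma}\label{cond}
Suppose $B_n(z)/\gamma_n\to b(z)<\infty$ for all $z$, along a subsequence. Then for each $z$, conditionally on $Z_n=z$, we have $R_n\todr b(z)W$ in $\DD$ along that subsequence.
\end{lemma}

\pf{Lemma \ref{cond}}
First note that $m(u)^2/V(u)\to1-\kappa$ as $u\downarrow0$. This is clear if $\EE X^2<\infty$. Otherwise $V(u)\to\infty$, and it follows from the bound $|m(u)|\le|m(v)|+\sqrt{vV(u)}$, $u<v$, on letting $u\downarrow0$ and then $v\downarrow0$.

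Fix $z$, put $u=u_n(z)$, and condition on $Z_n=z$. The $X_j'$ have mean $\bar m=m(u)/(1-u)$ and variance $(\kappa+o(1))V(u)$. They are bounded in modulus by $q(u)$, and
\[
\sqrt r\,q(u)^2\le nV(u_n(z-1))=O(\gamma_n^2),
\]
so $q(u)=o(\gamma_n)$. The invariance principle for Lindeberg arrays (or Kolmogorov's inequality, if $b(z)=0$) gives
\[
W_n(t):=\gamma_n^{-1}\sum_{j\le(n-r)t}(X_j'-\bar m)\todr b(z)W_t\quad\text{in }\DD.
\]

Let $K_n(t)$ be the number of indices $i\le nt$ outside $\III_n$. We claim that
\begin{equation}\label{Kn}
\sup_{0\le t\le1}|K_n(t)-(n-r)t|=O_P(\sqrt r).
\end{equation}
As $\III_n$ is independent of $Z_n$, it is enough to check this unconditionally. Let $\JJJ_n=\{i\le n:U_i\le r/n\}$. One of $\III_n$, $\JJJ_n$ contains the other, so they differ by $|\#\JJJ_n-r|=O_P(\sqrt r)$ elements. Kolmogorov's inequality gives $\max_{k\le n}|\#(\JJJ_n\cap[1,k])-kr/n|=O_P(\sqrt r)$, and \eqref{Kn} follows.

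Since $\mu_n(z)=(n-r-z\sqrt r)\bar m$, we have
\[
R_n(t)=W_n\Big(\frac{K_n(t)}{n-r}\Big)+\frac{\bar m}{\gamma_n}\big(K_n(t)-t(n-r-z\sqrt r)\big).
\]
Here $|\bar m|\le\sqrt{V(u)}/(1-u)=O(\gamma_n/\sqrt n)$. So by \eqref{Kn} the last term is $O_P(\sqrt{r/n})=o_P(1)$, uniformly in $t$. The time change in the first term tends to the identity, uniformly in probability, and $b(z)W$ is continuous. The random time change lemma \cite[Section 14]{bill} completes the proof.
\halmos

\pf{Proposition \ref{path}}
(i) Let $f:\R\to\R$ and $g:\DD\to\R$ be bounded and continuous. The function $\bar g(z):=\EE g(b(z)W)$ is also bounded and continuous. By Lemma \ref{cond}, \eqref{TV} and dominated convergence,
\[
\EE\big[f(\xi_n(Z_n))g(R_n)\big]=\EE\big[f(\xi_n(Z))\bar g(Z)\big]+o(1).
\]
By \eqref{good} the right side tends to $\EE[f(\xi)\bar g(Z)]$. Hence $(\xi_n(Z_n),R_n)\todr(\xi,b(Z)W)$, with $W$ independent of $(Z,\xi)$. Now apply the continuous mapping theorem to \eqref{dec}.

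(ii) By Lemma \ref{tight} the convex, monotone functions $B_n(\cdot)^2/\gamma_n^2$ are locally uniformly bounded. They therefore converge pointwise along a further subsequence. Along it $R_n(1)$ is tight, by Lemma \ref{cond} and \eqref{TV}. So $\xi_n(Z_n)=T_n-R_n(1)$ is tight, and by \eqref{TV} so is $\xi_n(Z)$. One more extraction gives \eqref{good}.
\halmos

\pf{Lemma \ref{exist}}
Given $a>0$, let $n'=\min\{k>n:u_k\le u_n(-a)\}$, which is finite for large $n$. As $(r_n)$ is nondecreasing, $u_k\ge(1-1/k)u_{k-1}$. Since $u_{n'-1}>u_n(-a)$, it follows that
\[
(1-1/n)\,u_n(-a)\le u_{n'}\le u_n(-a).
\]
Because $u_n/n=o(\sqrt{r_n}/n)$, this gives the second relation in \eqref{slide}. It remains to arrange that $n'/n\to1$. Under \eqref{reg} this is immediate.

In general, we claim that for each $j\in\NN$ there are infinitely many $n$ with
\begin{equation}\label{drop}
u_{\lceil(1+1/j)n\rceil}\le u_n(-j)=u_n(1-j/\sqrt{r_n}).
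\end{equation}
Suppose not. Start from a large $k_0$ and put $k_{i+1}=\lceil(1+1/j)k_i\rceil$. Then $u_{k_{i+1}}>u_{k_i}(1-j/\sqrt{r_{k_i}})$ for all $i$, whence $r_{k_{i+1}}\ge(1+1/(2j))r_{k_i}$. So $\sum_ir_{k_i}^{-1/2}<\infty$ and $\inf_iu_{k_i}>0$, contrary to \eqref{inter}. This proves the claim. Choose $n_1<n_2<\cdots$ with $n_j$ satisfying \eqref{drop}. For $j\ge a$ we have $n_j'\le\lceil(1+1/j)n_j\rceil$, so $(n_j)$ is sliding.
\halmos

\pf{Proposition \ref{rigid}}
For $a>0$ define $\PP_a$ by $\rmd\PP_a=e^{-aZ-a^2/2}\rmd\PP$. Under $\PP_a$, $Z$ has law $N(-a,1)$, and $W$ is still a Brownian motion independent of $(Z,\xi)$.

{\it Step 1: tilting preserves the type of $Y$.}
Take $n'$ as in \eqref{slide}, thinning the subsequence so that $n'$ is strictly increasing in $n$. Then $r_{n'}\sim r_n$, so $u_{n'}(z)=u_n(\psi_n(z))$ for affine maps $\psi_n$ with $\psi_n(z)\to z-a$. At the index $n'$ introduce the alternative constants $\delta'=(n'/n)\delta_n$ and $\gamma'=(n'/n)\gamma_n$. They satisfy
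\[
\frac{\mu_{n'}(z)-\delta'}{\gamma'}=\xi_n(\psi_n(z)),\qquad
\frac{B_{n'}(z)}{\gamma'}=\sqrt{\frac n{n'}}\,\frac{B_n(\psi_n(z))}{\gamma_n}\to b(z-a).
\]
The law of $\psi_n(Z)$ tends to $N(-a,1)$ in total variation. So for bounded continuous $f$, using \eqref{good} and uniform integrability,
\[
\EE f\big(\psi_n(Z),\xi_n(\psi_n(Z))\big)=\EE\big[f(Z,\xi_n(Z))e^{-aZ-a^2/2}\big]+o(1)\to\EE_af(Z,\xi).
\]
Thus $(n')$ is good for the alternative constants, and the limiting pair is distributed as $(Z+a,\xi)$ under $\PP_a$. By Proposition \ref{path}, the trimmed sum at $n'$, centered by $\delta'$ and normed by $\gamma'$, converges to the $\PP_a$-law of $Y$. This law is nondegenerate, since $\PP_a$ and $\PP$ are equivalent. With the original constants, the same sum converges to the $\PP$-law of $Y$, by hypothesis. By the convergence of types theorem there are $c_a>0$ and $d_a\in\R$ such that
\begin{equation}\label{types}
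Y\text{ under }\PP_a\quad\text{has the law of}\quad c_aY+d_a\text{ under }\PP.
\end{equation}

{\it Step 2: $c_a=1$.}
Let $\Lambda$ be the upper limit in \eqref{type}, and $\Lambda_a$ the same quantity under $\PP_a$. The density $\rmd\PP_a/\rmd\PP$ and its reciprocal have moments of all orders. So H\"older's inequality gives $\Lambda_a\le p\Lambda$ and $\Lambda\le p\Lambda_a$ for every $p>1$, that is, $\Lambda_a=\Lambda$. But $\Lambda_a=c_a^2\Lambda$ by \eqref{types}, and $0<\Lambda<\infty$.

{\it Step 3: $d_a$ is linear in $a$.}
We use a growth argument of the kind familiar from Cram\'er's decomposition theorem. By \eqref{type} and the Cauchy--Schwarz inequality, the functions
\[
H(\zeta,\lambda):=\EE e^{\zeta Z+\lambda Y},\qquad D(\zeta):=e^{-\zeta^2/2}\EE(Ye^{\zeta Z})-\EE Y
\]
are entire, and $|H(\zeta,\lambda)|\le\exp(C(1+|\zeta|^2+|\lambda|^2))$. By \eqref{types} and Step 2, $D(-a)=d_a$ and
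\begin{equation}\label{H}
H(\zeta,\lambda)=e^{\zeta^2/2+\lambda D(\zeta)}H(0,\lambda)
\end{equation}
for all $\zeta<0$. By analytic continuation, \eqref{H} holds for all complex $\zeta$. For real $\lambda$ we have $H(0,\lambda)\ge e^{\lambda\EE Y}$, so
\[
\lambda\,{\rm Re}\,D(\zeta)\le C'(1+|\zeta|^2+\lambda^2).
\]
Taking $\lambda=\pm(1+|\zeta|)$ shows that ${\rm Re}\,D(\zeta)=O(1+|\zeta|)$. By the Borel--Carath\'eodory inequality $D$ is affine, so $D(\zeta)=c\zeta$ with $c$ real. Substituting in \eqref{H},
\[
\EE e^{\zeta Z+\lambda(Y-cZ)}=H(\zeta-c\lambda,\lambda)=e^{\zeta^2/2}\cdot e^{-c^2\lambda^2/2}H(0,\lambda).
\]
This factorisation is the required independence.
\halmos

\section{Proofs for Section \ref{s3}}\label{s5}

\pf{Theorem \ref{main}}
Suppose $T_n\todr N(0,1)$. By Proposition \ref{path}, every subsequence contains a good one, and for it $\xi+b(Z)W_1$ is standard normal. Integrating out $W_1$,
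\[
\EE\exp\big(\lambda\xi+\lambda^2b(Z)^2/2\big)=e^{\lambda^2/2},\qquad\lambda>0.
\]
If $\PP(b(Z)>1)>0$, then for some $\epsilon,K>0$ the event $\{b(Z)^2\ge1+\epsilon,\ \xi\ge-K\}$ has probability $p>0$. The left side is then at least $p\exp(-\lambda K+(1+\epsilon)\lambda^2/2)$, which is impossible for large $\lambda$. So $b(Z)\le1$ a.s., and by continuity $b\le1$ everywhere. A convex function on $\R$ which is bounded above is constant. Hence $b\equiv\tau$ for some $\tau\in[0,1]$.

Now $\xi+\tau W_1$ is a standard normal sum of independent terms. Dividing characteristic functions shows that $\xi$ has law $N(0,1-\tau^2)$, interpreted as the point mass at $0$ if $\tau=1$. The quantile function of this law is continuous on $(0,1)$, so all quantiles of $\xi_n(Z)$ converge:
\[
\frac{\mu_n^*(z)-\delta_n}{\gamma_n}\to z\sqrt{1-\tau^2},\qquad z\in\R.
\]
Together with $B_n(z)/\gamma_n\to\tau$, this gives $G_n/\gamma_n\to1$, $\delta_n=\mu_n^*(0)+o(G_n)$, (A) and (B), along the good subsequence. These four statements do not involve $\tau$, and every subsequence contains one along which they hold. So they hold along $\NN$.

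Conversely, assume (A) and (B), and let $\gamma_n\sim G_n$ and $\delta_n=\mu_n^*(0)+o(G_n)$. Take a subsequence on which $B_n/G_n\to\tau$, so that $\ell_n/G_n\to\sqrt{1-\tau^2}$. By (A), $B_n(z)/\gamma_n\to\tau$ for all $z$. Since $\mu_n(Z)$ and $\mu_n^*(Z)$ have the same law, (B) gives $\xi_n(Z)\todr N(0,1-\tau^2)$. So any further subsequence contains a good one, with $b\equiv\tau$ and $\xi$ of law $N(0,1-\tau^2)$. Proposition \ref{path} now yields the stated limit in $\DD$. Its value at $t=1$ is standard normal whatever $\tau$ is, so $T_n\todr N(0,1)$ along $\NN$.
\halmos

\pf{Theorem \ref{feller}}
We first show that, for some $C$ and all small $u$,
\begin{equation}\label{uq}
u\,q(u)^2\le C\,V(u).
\end{equation}
This is obvious for bounded $X$. Otherwise $q(u)\to\infty$ as $u\downarrow0$. For $x<q(u)$ we have $\PP(|X|>x)>u$ and $\EE(X^2;|X|\le x)\le V(u)$. So \eqref{uq} follows from \eqref{FC} on letting $x\uparrow q(u)$.

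By \eqref{uq}, $0\le-(\log V)'(u)\le C/u$ for almost all small $u$. Using this, and then \eqref{uq} again in \eqref{Mn}, we get, locally uniformly in $z$ (a.e.\ for the derivative),
\begin{equation}\label{lip}
B_n(z)/B_n\to1,\qquad |M_n'(z)|\le\big(\sqrt{C/\kappa}+o(1)\big)B_n .
\end{equation}

Suppose $T_n$ converges along $\NN$ to a nondegenerate limit, and consider any sliding subsequence. By Proposition \ref{path} and the Arzel\`a--Ascoli theorem, we may thin it so that it is good and $M_n/B_n\to f$ locally uniformly, where $f$ is Lipschitz on $\R$ and $f(0)=0$. By \eqref{lip}, $b$ is a constant $\tau$. Since $\xi_n(Z)=\xi_n(0)+M_n(Z)/\gamma_n$ is tight, $\xi_n(0)$ is bounded, and we may assume $\xi_n(0)\to d$. Thus
\[
Y=d+\tau\big(f(Z)+W_1\big),
\]
and $\tau>0$ because $Y$ is nondegenerate.

The upper bound in \eqref{type} holds because $f$ is Lipschitz. The lower bound holds because $\EE e^{\lambda Y}\ge\exp(\lambda\EE Y+\lambda^2\tau^2/2)$, by independence and Jensen's inequality. So by Proposition \ref{rigid}, $Y-cZ$ is independent of $Z$ for some $c$. Its conditional mean given $Z$, namely $d+\tau f(Z)-cZ$, must then be constant. Hence $f$ is linear and $Y$ is normal. As a sliding subsequence exists by Lemma \ref{exist}, this proves (i).

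Under \eqref{reg} every subsequence is sliding. So if $\TS$ is asymptotically normal, every subsequence contains one along which $M_n/B_n$ tends to a linear function. This gives \eqref{lin}.

Conversely, assume \eqref{lin} and take the constants in (ii). Every subsequence contains one on which $B_n/\gamma_n\to\tau$ and $M_n(1)/\gamma_n\to\theta$, where $\tau^2+\theta^2=1$. By \eqref{lin} and \eqref{lip} it is good, with $b\equiv\tau$ and $\xi=\theta Z$. Proposition \ref{path} gives $T_n\todr\theta Z+\tau W_1$, which is standard normal.
\halmos

\pf{Theorem \ref{univ}}
The plan is to make $m$ oscillate many times within each window, with an amplitude that swamps the Brownian term. Put $\beta=\rho/(2(1-\rho))$ and $\epsilon=\beta/12$. Then
\[
n\sim u_n^{-1-2\beta},\qquad \sqrt{r_n}/n\sim u_n^{1+\beta},\qquad q(u)=\exp(u^{-6\epsilon}),
\]
and $V(u)\sim u^{1+6\epsilon}q(u)^2/(12\epsilon)$ as $u\downarrow0$, by l'H\^opital's rule. Define
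\[
A(u):=u^{1+\beta+2\epsilon}q(u),\qquad\gamma_n:=nA(u_n),\qquad\delta_n:=0.
\]
The logarithmic derivatives of $q$ and $A$ are $O(u^{-1-6\epsilon})$, and $6\epsilon<\beta$. Hence, locally uniformly in $z$,
\begin{equation}\label{flat}
\frac{q(u_n(z))}{q(u_n)}\to1,\qquad\frac{A(u_n(z))}{A(u_n)}\to1,\qquad\frac{B_n(z)^2}{\gamma_n^2}=O(u_n^{2\epsilon})\to0.
\end{equation}

It remains to choose the signs. Let $v_k=k^{-1/(\beta+\epsilon)}$, so that $v_k-v_{k+1}\sim v_k^{1+\beta+\epsilon}/(\beta+\epsilon)$. The quantile function of $\nu$ is a limit in measure of Lipschitz functions on $[0,1]$ vanishing at both endpoints. By repeating each approximant sufficiently often, we obtain such functions $f_k$ with Lipschitz constants $C_k=o(v_k^{-\epsilon})$ and with $f_k(U_1)\todr\nu$. Define a continuous function $g$ on $(0,1]$ by
\[
g(u):=f_k\Big(\frac{u-v_{k+1}}{v_k-v_{k+1}}\Big),\qquad v_{k+1}\le u\le v_k .
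\]
On the $k$th interval, $|g|\le C_k$ and $|g'|\le C_k/(v_k-v_{k+1})$ a.e. Therefore
\[
\frac{|(Ag)'(u)|}{q(u)}=O\big(C_k\,u^{1+\beta+2\epsilon}\,u^{-1-\beta-\epsilon}\big)=O(C_kv_k^{\epsilon})\to0 .
\]
After replacing finitely many $f_k$ by $0$, this ratio is at most $1$ a.e. We may then take $s:=-(Ag)'/q$. Since $g(1)=0$, this gives $m=Ag$, and so
\begin{equation}\label{xig}
\xi_n(z)=\frac{A(u_n(z))}{A(u_n)}\,g(u_n(z)).
\end{equation}

Consider the intervals $I_{n,k}=\{z:v_{k+1}<u_n(z)\le v_k\}$ which meet a given compact set. Their lengths are $O(u_n^\epsilon)$ and their indices $k$ tend to infinity, both uniformly. Let $\varphi$ be continuous with compact support, let $h$ be bounded and continuous, and pick $z_{n,k}\in I_{n,k}$. Then
\begin{align*}
\int\varphi(z)h\big(g(u_n(z))\big)\rmd z&=\sum_k\varphi(z_{n,k})\,|I_{n,k}|\,\EE h(f_k(U_1))+o(1)\\
&\to\int\varphi(z)\,\rmd z\int h\,\rmd\nu .
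\end{align*}
It follows that $(Z,g(u_n(Z)))\todr(Z,\xi)$, where $\xi$ has law $\nu$ and is independent of $Z$. By \eqref{flat} and \eqref{xig}, the whole of $\NN$ is good, with this $\xi$ and $b\equiv0$. Proposition \ref{path} completes the proof.
\halmos

\section{Applications to Regularly Varying Tails}\label{s6}

Suppose $\PP(|X|>x)$ is regularly varying with index $-\alpha$, where $0<\alpha<2$. This includes the setting of \cite{BHS,BH,BBH}, but we need no balance between the two tails. The average sign of the near ties is
\[
\bar s_n(z):=\frac1z\int_0^zs(u_n(y))\,\rmd y,\qquad z\ne0 .
\]
For a fixed number of trimmed jumps, BIM obtain continuity when the sign does not change among ties. The following is the counterpart for intermediate trimming, and here the condition is also necessary.

\begin{cor}\label{rv}
Let $(r_n)$ be nondecreasing and satisfy \eqref{inter} and \eqref{reg}. If
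\begin{equation}\label{signs}
\bar s_n(z)-\bar s_n(1)\to0\quad\text{for every }z\ne0,
\end{equation}
then
\[
\frac{\TS-n\,m(u_n)}{q(u_n)\sqrt{r_n\big(\alpha/(2-\alpha)+\bar s_n(1)^2\big)}}\todr N(0,1).
\]
If \eqref{signs} fails, no norming and centering gives a nondegenerate limit along $\NN$.
\end{cor}

\pf{Corollary \ref{rv}}
The function $q$ is regularly varying at $0$ with index $-1/\alpha$. Karamata's theorem gives \eqref{FC} and $B_n^2\sim\alpha r_nq(u_n)^2/(2-\alpha)$. Also $q(u_n(y))/q(u_n)\to1$ locally uniformly, so \eqref{Mn} gives $M_n(z)=-\sqrt{r_n}\,q(u_n)(z\bar s_n(z)+o(1))$. Thus \eqref{lin} is equivalent to \eqref{signs}, and Theorem \ref{feller} applies.
\halmos

To illustrate, take $q(u)=1/u$ and $s(u)=\sin(u^{-\theta})$ with $\theta>0$. Let $r_n=\lfloor n^\rho\rfloor$, $0<\rho<1$, and $\beta=\rho/(2(1-\rho))$, so that the window has width of order $u_n^{1+\beta}$. There are three cases.
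\begin{itemize}
\item If $\theta<\beta$, the phase $u^{-\theta}$ changes by $o(1)$ across the window. So $\bar s_n(z)=s(u_n)+o(1)$, and \eqref{signs} holds.
\item If $\theta>\beta$, use the fact that $\theta^{-1}u^{1+\theta}\cos(u^{-\theta})$ has derivative $s(u)+O(u^\theta)$. It gives $\bar s_n(z)\to0$, and \eqref{signs} holds again.
\item If $\theta=\beta$, then $s(u_n(y))=\sin(u_n^{-\theta}-\theta y)+o(1)$ locally uniformly, and \eqref{signs} fails.
\end{itemize}
For this distribution, then, the trimmed sum is asymptotically normal for every exponent $\rho$ except $\rho=2\theta/(1+2\theta)$. At that exponent it has no nondegenerate limit law at all. This is a sharp instance of the phenomenon, observed in \cite{GP87,BH}, that trimming more terms need not help.

\end{document}
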